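\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\TC}{\mathcal{TC}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\se}{se}

\title[A short proof of the brick realization of $\nu$-associahedra]{A short proof of the realization of $\nu$-associahedra by brick polyhedra}
\author{Claude}
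\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos and M\"uller proved that the bounded faces of the brick polyhedron of the $\nu$-subword complex realize the $\nu$-associahedron. We give a short proof of their theorem, valid for every lattice path $\nu$.

We show that the normal fan of this polyhedron is a linear section of a simplicial fan realizing the $\nu$-Tamari complex. The section is obtained by equating certain row sums and column sums in the Ferrers diagram, and one pass through the columns shows that it meets every interior cone. The same argument describes the unbounded faces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof that $\nu$-associahedra are the complexes of bounded faces of certain brick polyhedra.

Brick polytopes were defined for sorting networks by Pilaud and Santos~\cite{PS12}. Pilaud and Stump~\cite{PS15} extended them to the spherical subword complexes of Knutson and Miller~\cite{KM04}, and Jahn and Stump~\cite{JS23} then attached a possibly unbounded brick polyhedron to every non-empty subword complex of finite type.

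The $\nu$-Tamari lattice of a lattice path $\nu$ is due to Pr\'eville-Ratelle and Viennot~\cite{PRV17}. Ceballos, Padrol and Sarmiento realized its Hasse diagram as the graph of a polytopal complex, the $\nu$-associahedron, which is dual to the interior faces of the $\nu$-Tamari complex~\cite{CPS19}. Their construction is tropical, as is the recent realization of the more general framingtopes in~\cite{FCB26}. They also identified the $\nu$-Tamari complex with a subword complex~\cite{CPS20}.

Ceballos and M\"uller~\cite[Theorem~5.1]{CM25} showed that the bounded faces of the brick polyhedron of this subword complex realize the $\nu$-associahedron. Their proof, the only one we know of, starts from an analysis of the faces of general brick polyhedra through sequences of flips. It then constructs supporting functionals by an induction based on the acyclicity theorem of~\cite{BCCP25}. Finally, it determines each face using the product structure of the cells of the $\nu$-associahedron~\cite{CPS19} and the realization theorem for root independent subword complexes~\cite{PS15}.

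We use none of these ingredients, and compute the normal fan instead. This gives two results.
\begin{enumerate}
\item \emph{Bounded faces}: The theorem of Ceballos and M\"uller (Theorem~\ref{thm_main}) follows from three elementary statements. Besides standard facts on polyhedra, we quote only the local cone property of Jahn and Stump and the identification of the $\nu$-Tamari complex with a subword complex. Both are inputs of~\cite{CM25} as well.
\item \emph{Unbounded faces}: With no further work we obtain the whole face poset of the polyhedron (Corollary~\ref{cor_all}).
\end{enumerate}

The first of the three statements, Lemma~\ref{lem_fan}, is known. It is the triangulation of~\cite{CPS19} in other coordinates (see also~\cite{EM18}). We include a proof by level sets, which is the decomposition of $P$-partitions of F\'eray and Reiner~\cite{FR12} for a zigzag poset. What we add is the description of the normal fan as a section of this triangulation (Proposition~\ref{prop_section}) and the choice of weights in Lemma~\ref{lem_weights}.

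\section{Brick polyhedra}

We work in the symmetric group $\mathcal S_n$, with simple transpositions $s_i$, simple roots $\alpha_i=e_i-e_{i+1}$ and fundamental weights $\omega_i=e_1+\dots+e_i$.

\begin{definition}[Subword complex and brick polyhedron \cite{KM04,JS23}]
Let $Q=(s_{i_1},s_{i_2},\dots)$ be a finite word and let $w\in\mathcal S_n$. The facets of the \emph{subword complex} $\SC(Q,w)$ are the sets $T$ of positions whose complement spells a reduced word for $w$. For a facet $T$, let $\pi_p$ be the product of the letters that precede position $p$ and are not in $T$. The \emph{root function} and the \emph{brick vector} of $T$ are
\[
r(T,p):=\pi_p(\alpha_{i_p}),\qquad b(T):=-\sum_p \pi_p(\omega_{i_p}).
\]
The \emph{Bruhat cone} $\mathcal C^+$ is spanned by the positive roots $\beta$ such that $s_\beta w$ covers $w$ in Bruhat order and lies weakly below the Demazure product of $Q$. The \emph{brick polyhedron} is
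\[
\B(Q,w):=\conv\{b(T)\mid T\text{ a facet}\}+\mathcal C^+ .
\]
\end{definition}

\begin{theorem}[Local cone property {\cite[Theorem~4.4]{JS23}}]\label{thm_local}
For every facet $T$ of $\SC(Q,w)$,
\[
\cone\{q-b(T)\mid q\in\B(Q,w)\}=\cone\{r(T,t)\mid t\in T\}.
\]
\end{theorem}

The sum of the coordinates is constant on $\B(Q,w)$, so we take linear functionals from the space $X:=\{x\in\R^n\mid x_1=0\}$. Faces of polyhedra are always assumed non-empty. The \emph{normal cone} $\NC(F)$ of a face $F$ consists of the $x\in X$ that attain their maximum over $\B(Q,w)$ at every point of $F$. The map $F\mapsto\NC(F)$ is an anti-isomorphism from the face poset to the \emph{normal fan}. We use two standard facts about this fan.

\begin{enumerate}
\item[(N1)] Its cones are the faces of the cones
$\NC_T:=\{x\in X\mid x\text{ is maximal at }b(T)\}$.
Indeed, $\mathcal C^+$ contains no line, so every face has a vertex, and every vertex is a brick vector.
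\item[(N2)] A face $F$ is bounded if and only if $\NC(F)$ meets the interior of the support of the fan. Indeed, this interior consists of the functionals that are negative on $\mathcal C^+\setminus\{0\}$.
\end{enumerate}

\section{The $\nu$-Tamari complex and the $\nu$-brick polyhedron}

Fix a finite path $\nu$ of north and east steps. Its Ferrers diagram is the part of its bounding rectangle that lies weakly above it. Let $A_\nu$ be the set of lattice points of this diagram, and let $d(p)$ be the lattice distance from $p$ to the top-left corner.

\begin{definition}[$\nu$-Tamari complex \cite{CPS19,CPS20}]
Two points of $A_\nu$ are \emph{incompatible} if one is strictly southwest of the other and the rectangle they span lies in the diagram. The faces of the \emph{$\nu$-Tamari complex} $\TC(\nu)$ are the sets of pairwise compatible points. Its facets are the \emph{$\nu$-trees}, and their elements are called \emph{nodes}. A face is \emph{interior} if it is not contained in a codimension one face that lies in only one facet. A polytopal complex \emph{realizes the $\nu$-associahedron} if its face poset is anti-isomorphic to the poset of interior faces of $\TC(\nu)$.
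\end{definition}

Put $n:=2+\max_{p\in A_\nu} d(p)$ and give the point $p$ the letter $s_{d(p)+1}$. Reading the columns from left to right, each one upwards, produces a word $Q_\nu$ whose positions are the points of $A_\nu$.

\begin{theorem}[{\cite[Section~5]{CPS20}}]
The product $w_\nu$ of the letters outside a $\nu$-tree is the same for all $\nu$-trees, and $\SC(Q_\nu,w_\nu)=\TC(\nu)$.
\end{theorem}

The \emph{$\nu$-brick polyhedron} of~\cite{CM25} is $\B_\nu:=\B(Q_\nu,w_\nu)$.

The root function of a $\nu$-tree $T$ is read from its \emph{pipe dream} in the usual way~\cite{CPS20,BCCP25}. In the quadrant southeast of the top-left corner, place a cross at each point of $A_\nu\setminus T$ and an elbow at every other lattice point. The pipes start on the left side, where they are numbered from the top, and run north and east. Those that meet $A_\nu$ are the pipes $1,\dots,n$.

At a node $t$, one pipe $\nw(t)$ arrives from the west and turns north. Another pipe $\se(t)$ arrives from the south and turns east. These are the pipes $\pi_t(d(t)+1)$ and $\pi_t(d(t)+2)$, so $r(T,t)=e_{\nw(t)}-e_{\se(t)}$. Theorem~\ref{thm_local} therefore gives
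\begin{equation}\label{eq_normal}
\NC_T=\{x\in X\mid x_{\nw(t)}\le x_{\se(t)}\text{ for all }t\in T\}.
\end{equation}

\section{A geometric realization via the normal fan}

This section contains the proof of the following result.

\begin{theorem}[Ceballos--M\"uller \cite{CM25}]\label{thm_main}
For every lattice path $\nu$, the bounded faces of $\B_\nu$ realize the $\nu$-associahedron. More precisely,
\[
I\longmapsto F_I:=\conv\{b(T)\mid T\text{ a $\nu$-tree containing }I\}
\]
is an anti-isomorphism from the poset of interior faces of $\TC(\nu)$ to the poset of bounded faces of $\B_\nu$.
\end{theorem}

We proceed in three steps:
\begin{enumerate}
\item Realize $\TC(\nu)$ as a triangulation of a cone (Lemma~\ref{lem_fan}).
\item Identify the normal fan of $\B_\nu$ with the section of this triangulation by a subspace $L$ (Proposition~\ref{prop_section}).
\item Show that $L$ meets the relative interior of every interior cone (Lemma~\ref{lem_weights}).
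\end{enumerate}

\subsection{The $\nu$-Tamari complex as a fan}

Let $\nu_0,\dots,\nu_\ell$ be the lattice points of $\nu$, in order. Add an east step at the start of the path and a north step at its end, and number the steps $0,\dots,\ell+1$. Each east step $k$ ends at the bottom point $\nu_k$ of a column of $A_\nu$, which we call \emph{column $k$}. Each north step $j$ starts at the rightmost point $\nu_{j-1}$ of a row, which we call \emph{row $j$}. A \emph{line} is a row or a column, so the lines are numbered $0,\dots,\ell+1$.

Column $k$ and row $j$ meet in a point $p\in A_\nu$ exactly when $k<j$. To this point we attach the interval
\[
J_p:=\{k,k+1,\dots,j-1\}.
\]
A point $p$ in column $k$ and row $j$ is strictly southwest of a point $q$ in column $k'$ and row $j'$ when $k<k'$ and $j<j'$. Their rectangle then lies in the diagram exactly when its southeast corner does, that is, when $k'<j$. Hence
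\begin{center}
\emph{$p$ and $q$ are compatible if and only if $J_p$ and $J_q$ are nested or disjoint.}
\end{center}
Two disjoint intervals are never adjacent, because no step is both north and east.

We consider functions $h\colon\{0,\dots,\ell\}\to\R$, extended by $h(-1)=h(\ell+1)=0$. The \emph{jump} of $h$ at step $m$ is
\[
\delta_m(h):=\begin{cases}h(m)-h(m-1)&\text{if step $m$ is east,}\\ h(m-1)-h(m)&\text{if step $m$ is north.}\end{cases}
\]
The indicator function $\chi_p$ of $J_p$ has jump $1$ at the two lines through $p$, and jump $0$ elsewhere. Jumps are therefore line sums:
\begin{equation}\label{eq_jump}
\delta_m\Big(\sum_p c_p\chi_p\Big)=\sum_{p\text{ in line }m}c_p .
\end{equation}
Let $K$ be the cone of functions whose values and jumps are all non-negative. It is full-dimensional, since $\sum_{p\in A_\nu}\chi_p$ satisfies these inequalities strictly. For a face $I$ of $\TC(\nu)$, put $\sigma_I:=\cone\{\chi_p\mid p\in I\}\subseteq K$.

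\begin{lemma}[cf.\ \cite{CPS19,FR12}]\label{lem_fan}
The cones $\sigma_I$ form a triangulation of $K$ isomorphic to $\TC(\nu)$. In particular:
\begin{enumerate}
\item[(a)] For every $\nu$-tree $T$, the functions $\chi_t$ with $t\in T$ form a basis of $\R^{\ell+1}$.
\item[(b)] A face $I$ is interior if and only if $\sigma_I$ meets $\inter K$. In that case $I$ meets every line.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that every $h\in K$ has a unique expression $h=\sum_{p\in I}c_p\chi_p$ with $I$ a face and all $c_p>0$.

Let $\lambda\ge0$. A maximal interval of $\{h>\lambda\}$ is entered by a step on which $h$ rises, which must be east. It is left by a step on which $h$ drops, which must be north. So it is one of the $J_p$. As $\lambda$ varies, these intervals are nested or disjoint, and hence form a face $I$. Taking for $c_p$ the length of the range of $\lambda$ that produces $J_p$ gives an expression for $h$.

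Conversely, start from any such expression, and let
\begin{equation}\label{eq_u}
u_p:=\sum_{q\in I,\ J_q\supsetneq J_p}c_q .
\end{equation}
Then $h\ge u_p+c_p$ on $J_p$. Since disjoint intervals are not adjacent, $h\le u_p$ at the two neighbors of $J_p$. So $J_p$ is a maximal interval of $\{h>\lambda\}$ whenever $u_p\le\lambda<u_p+c_p$. The level sets thus give each $\chi_p$ a coefficient of at least $c_p$. Both expressions sum to $h$, so they coincide.

Part (a) and the equivalence in (b) hold for any triangulation of a full-dimensional convex cone. At a point of $\inter K$ all jumps are positive, so the last claim follows from~\eqref{eq_jump}.
\end{proof}

\subsection{The normal fan of the $\nu$-brick polyhedron}

Every line has an \emph{entrance} (the left end of a row, the bottom of a column) and an \emph{exit} (its other end). Pipes enter and leave $A_\nu$ only at these places.

A pipe that leaves through a column has reached the top of the pipe dream. A pipe that leaves through row $j$ meets only elbows, so it zigzags along the diagonal of slope one through $\nu_{j-1}$. If $\nu$ returns to this diagonal, for the first time at $\nu_k$, then the pipe re-enters $A_\nu$ through column $k$. We then say that row $j$ and column $k$ are \emph{matched}. If $\nu$ does not return, neither does the pipe.

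This is the usual matching of parentheses, with north steps opening and east steps closing. It does not depend on the $\nu$-tree. A matched pair satisfies $j<k$, and the steps between $j$ and $k$ are matched among themselves.

\begin{definition}[Balanced functions]
A function $h$ is \emph{balanced} if $h(j-1)=h(k)$ whenever row $j$ is matched with column $k$. We write $L$ for the space of balanced functions.
\end{definition}

For a matched pair, $h(k)-h(j-1)$ is the sum of $\delta_{k'}(h)-\delta_{j'}(h)$ over the matched pairs with $j\le j'<k'\le k$. By induction on $k-j$, it follows that
\begin{equation}\label{eq_balanced}
h\in L\iff \delta_j(h)=\delta_k(h)\text{ for all matched pairs }(j,k).
\end{equation}

Let $m_i$ be the line through which pipe $i$ first enters $A_\nu$. It does not depend on the $\nu$-tree. The lines $m_1=\ell+1,m_2,\dots,m_n$ are exactly the rows and the unmatched columns. The equations $h(k)=h(j-1)$ leave $h(m_2),\dots,h(m_n)$ free, and determine the other values from left to right. So we can identify $L$ with $X$ by setting
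\[
x_i:=h(m_i).
\]

\begin{proposition}\label{prop_section}
Under this identification, $\NC_T=\sigma_T\cap L$ for every $\nu$-tree $T$.
\end{proposition}

\begin{proof}
Let $h\in L$. By Lemma~\ref{lem_fan}(a) we can write $h=\sum_{t\in T}c_t\chi_t$ with unique real coefficients. In view of~\eqref{eq_normal}, we only have to show that
\begin{equation}\label{eq_coeff}
c_t=x_{\se(t)}-x_{\nw(t)}\qquad\text{for all }t\in T.
\end{equation}
Define $u_t$ by~\eqref{eq_u} with $I=T$, and write numbers on the pipe dream of $T$ as follows.
\begin{itemize}
\item At a node $t$, write $u_t$ on the pipe $\nw(t)$ and $u_t+c_t$ on the pipe $\se(t)$.
\item On line $m$, write $h(m)$ at the entrance and $h(m-1)$ at the exit.
\end{itemize}
We claim that these numbers are constant along each pipe.

Let $t_1,\dots,t_v$ be the nodes in row $j$, from left to right; there is at least one by Lemma~\ref{lem_fan}(b). The intervals of $T$ that contain $j-1$ form a chain. As no interval starts at $j$, this chain consists of the intervals that contain $j$, followed by $J_{t_1}\supsetneq\dots\supsetneq J_{t_v}$. Therefore
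\[
h(j)=u_{t_1},\qquad u_{t_a}+c_{t_a}=u_{t_{a+1}}\quad(1\le a<v),\qquad u_{t_v}+c_{t_v}=h(j-1).
\]
This says that each straight piece of pipe in row $j$ has the same number at both ends.

For the nodes $t_1,\dots,t_v$ of column $k$, from top to bottom, the chain of intervals containing $k$ gives the same equalities, with $h(k-1)$ at the start and $h(k)$ at the end. This is the claim for the straight pieces in column $k$.

Finally, a piece outside $A_\nu$ joins the exit of a row $j$ to the entrance of its matched column $k$, and $h(j-1)=h(k)$ because $h$ is balanced.

So pipe $i$ carries the number $h(m_i)=x_i$ throughout, which proves~\eqref{eq_coeff}.
\end{proof}

\subsection{Balanced weights}

Call a face of $\TC(\nu)$ \emph{balanced} if, for every matched pair, it meets both lines or neither. Interior faces are balanced by Lemma~\ref{lem_fan}(b).

\begin{lemma}\label{lem_weights}
If $I$ is a balanced face, then $L$ meets the relative interior of $\sigma_I$.
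\end{lemma}

\begin{proof}
We give positive weights $c_p$ to the points of $I$, column by column from left to right. In an unmatched column, use weight $1$. Suppose that $I$ meets a column $k$ matched with row $j$. The points of row $j$ lie in columns $k'<j<k$, so the total weight of this row is already fixed. It is positive, since $I$ meets the row. Share it equally among the points of $I$ in column $k$.

Matched lines now have equal sums, so $\sum_{p\in I}c_p\chi_p\in L$ by~\eqref{eq_jump} and~\eqref{eq_balanced}.
\end{proof}

\begin{example}[$\nu=ENEEN$]\label{ex_running}
The columns are $0,1,3,4$ and the rows are $2,5,6$. The intervals $J_p$ are
\[
\begin{array}{c|cccc}
 &0&1&3&4\\\hline
6&\mathbf{[0,5]}&[1,5]&[3,5]&[4,5]\\
5&[0,4]&[1,4]&\mathbf{[3,4]}&\mathbf{[4,4]}\\
2&[0,1]&\mathbf{[1,1]}&&
\end{array}
\]
The only matched pair is row $2$ with column $3$, and the balanced functions are $h=(x_4,x_5,x_3,x_5,x_6,x_2)$. For the interior face in bold, Lemma~\ref{lem_weights} gives weight $1$ to all four points. Thus $h=(1,2,1,2,3,1)$ and $x=(0,1,1,1,2,3)$. Among the seven brick vectors listed in~\cite[Example~4.6]{CM25}, this functional equals $-22$ on the five vertices of the pentagon and $-23$ on the other two.
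\end{example}

\subsection{The poset of bounded faces}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By (N1) and Proposition~\ref{prop_section}, the normal fan of $\B_\nu$ consists of the cones $\sigma_I\cap L$ with $I\in\TC(\nu)$. Its support is $K\cap L$.

For each interior face $I$, Lemma~\ref{lem_weights} provides a point $h_I\in L$ in the relative interior of $\sigma_I$. By Lemma~\ref{lem_fan}(b), $h_I\in\inter K$. In particular $L$ meets $\inter K$, so the interior of $K\cap L$ in $L$ is $L\cap\inter K$.

By (N2), the cone $\sigma_I\cap L$ is therefore the normal cone of a bounded face exactly when it meets $\inter K$. If it does, then $I$ is interior by Lemma~\ref{lem_fan}(b). Conversely, if $I$ is interior, then it meets $\inter K$ at $h_I$.

Moreover, for an interior face $I$ and any face $I'$,
\begin{equation}\label{eq_order}
\sigma_I\cap L\subseteq\sigma_{I'}\cap L\iff I\subseteq I',
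\end{equation}
because $h_I\in\sigma_{I'}$ forces $I\subseteq I'$. So $I\mapsto\sigma_I\cap L$ is an isomorphism from the poset of interior faces to the poset of normal cones of bounded faces. Passing from normal cones to faces reverses the order.

Finally, the face with normal cone $\sigma_I\cap L$ contains $b(T)$ if and only if $\sigma_I\cap L\subseteq\NC_T$. By~\eqref{eq_order}, this means $I\subseteq T$. The face is bounded and its vertices are brick vectors, so it equals $F_I$.
\end{proof}

\section{The unbounded faces}

Lemma~\ref{lem_weights} applies to more than the interior faces, and this accounts for the rest of the polyhedron.

\begin{corollary}\label{cor_all}
The poset of all faces of $\B_\nu$ is anti-isomorphic to the poset of balanced faces of $\TC(\nu)$, including the empty one.
\end{corollary}

\begin{proof}
Write a cone of the normal fan as $\sigma_I\cap L$ with $I$ minimal. Then $L$ meets the relative interior of $\sigma_I$, so $I$ is balanced by~\eqref{eq_jump} and~\eqref{eq_balanced}. Conversely, Lemma~\ref{lem_weights} shows that~\eqref{eq_order} holds for every balanced face $I$. Hence $I\mapsto\sigma_I\cap L$ is an isomorphism from the poset of balanced faces to the normal fan.
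\end{proof}

\begin{remark}
Ceballos and M\"uller attach a modified brick polyhedron to every face $I$ of $\TC(\nu)$, and ask when it is a face of $\B_\nu$ \cite[Question~5.29]{CM25}. Corollary~\ref{cor_all} lists each face of $\B_\nu$ exactly once. It does not settle the question as posed, because different sets $I$ may give the same modified polyhedron. The two sets in~\cite[Example~5.4]{CM25} that fail to give faces are not balanced: in the notation of Example~\ref{ex_running}, each meets exactly one of row $2$ and column $3$.
\end{remark}

\end{document}
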